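\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsfonts,amsthm,amssymb}

\newcommand{\profile}{\varphi}
\newcommand{\age}{{\mathcal A}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\mult}{\operatorname{mult}}
\newcommand{\sub}{\operatorname{sub}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{questions}[theorem]{Questions}
\newtheorem{example}[theorem]{Example}

\title[The growth of profiles]
{Relational structures beyond polynomial growth and the growth of their profiles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
  The profile of a relational structure counts its $n$-element
  substructures up to isomorphism. By a theorem of Pouzet, when the
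  kernel is finite, the profile has polynomial growth or grows faster
  than every polynomial. We describe what happens in the second case,
  for arbitrary signatures and up to constant factors and linear
  changes of the variable. A new threshold appears: for $\alpha>1$,
  the function $\exp((\log n)^\alpha)$ occurs if and only if
  $\alpha\geq 3/2$. The reason is that a slowly growing profile stays
  close to the Hilbert function of an increasing chain of weighted
  polynomial rings. From $n^{\log n}$ on, the functions which occur
  are exactly the binomial coefficients $\binom{n+t(n)}{n}$ with $t$
  non-decreasing. We also determine all the possible growths when no
  condition is put on the kernel.
\end{abstract}

\maketitle

\section{Presentation}

Let $R:=(E,(\rho_i)_{i\in I})$ be a relational structure on an
infinite set $E$. The \emph{type} of a finite subset of $E$ is the
isomorphism class of the structure induced on it, and two subsets of
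the same type are \emph{copies} of each other. The types form the
\emph{age} $\age(R)$, and the \emph{profile} $\profile_R(n)$ is the
number of types of size $n$. We assume throughout that these numbers
are finite, but we bound neither the number of relations nor their
arities. The \emph{kernel} $K(R)$ consists of the points whose
deletion makes the age smaller. It is finite, for instance, for the
structures which encode oligomorphic permutation groups.

Two general facts govern the growth of the profile.

\begin{theorem}[Pouzet \cite{Pou76,Pou78,Pou06}]\label{thm.pouzet}
  The profile is non-decreasing. If the kernel is finite or the
  arities are bounded, then $\profile_R(n)$ either has the order of
  $n^k$ for some integer $k$, or grows faster than every polynomial.
\end{theorem}

The first assertion will be used without further mention. For positive
non-decreasing functions, write $f\preceq g$ if there is an integer
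$C$ such that $f(n)\leq Cg(Cn)$ for all $n\geq1$. Call $f$ and $g$
\emph{equivalent} if $f\preceq g\preceq f$. This is the usual
equivalence in the study of the growth of groups and algebras.

\begin{questions}
  \begin{enumerate}
  \item When the kernel is finite, are there further jumps beyond
    polynomial growth?
  \item Which functions are equivalent to the profile of a structure
    with finite kernel? To the profile of an arbitrary structure?
  \end{enumerate}
\end{questions}

Most earlier work concerns polynomial growth or special kinds of
structures. Pouzet and Thi\'ery \cite{PT05,PT13} proved that the
profile is eventually a quasi-polynomial in the presence of a finite
monomorphic decomposition, and Falque and Thi\'ery \cite{FT20} did so
for groups with polynomially bounded profile. For graphs and for
groups, Macpherson \cite{Mac85} found a jump from polynomial growth to
$\exp(n^{1/2-\varepsilon})$; see \cite{BBSS09,Bra22} for sharper
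results. For arbitrary structures, Pouzet \cite{Pou06} realized the
non-decreasing functions bounded by $n+1$. The analogue of our second
question for finitely generated algebras and hereditary languages was
solved by Bell and Zelmanov \cite{BZ21}.

Our answer to the first question involves a threshold far below that
of Macpherson.

\begin{theorem}\label{thm.gap}
  Let $\alpha>1$. The function $\exp((\log n)^\alpha)$ is equivalent
  to the profile of a relational structure with finite kernel if and
  only if $\alpha\geq 3/2$.
\end{theorem}

The function $n^{\log\log n}$ is excluded too. Superpolynomial
profiles with empty kernel can be arbitrarily slow, but the slow ones
are close to broken lines when drawn in logarithmic coordinates. To
make this precise, call \emph{schedule} a finite or infinite sequence
$(d_i,n_i)_{i\geq1}$ of pairs of positive integers such that
$1=n_1\leq n_2\leq\cdots$, $d_i\leq n_i$, and
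\[
  k(n):=|\{i: n_i\leq n\}|
\]
is finite for all $n$. One should think of a variable of degree $d_i$
which is added at time $n_i$. The polynomial ring obtained at time $n$
has Hilbert function
\[
  h_n(m):=\Big|\Big\{x\in\N^{k(n)}:\ \sum_i d_ix_i=m\Big\}\Big|\ ,
\]
and we set $h(n):=h_n(n)$. Every profile with finite kernel is
equivalent to one with empty kernel
(Proposition~\ref{prop.reduction}), so we state the next result in
the latter case.

\begin{theorem}\label{thm.slow}
  For every schedule, $h$ is the profile of a structure with empty
  kernel. Conversely, let $R$ have empty kernel, and suppose that
  $\profile_R(n)\leq\exp(n^{1/20})$ for large $n$. Then there is a
  schedule such that, for all $n\geq1$ and $m\geq0$,
  \[
    \profile_R(n)\leq h_n(n)\qquad\text{and}\qquad
    h_n(m)\leq k(n)!\ \profile_R\big(m+5k(n)n\big)\ ,
  \]
  and such that $k(n)\leq 7+\log\profile_R(n^{20})/\log n$ for large
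  $n$.
\end{theorem}

For faster growth, variables of degree one are enough. Given a
non-decreasing function $t$ from the positive integers to $\N$, set
\[
  \mult_t(n):=\binom{n+t(n)}{n}\qquad\text{and}\qquad
  \sub_t(n):=\sum_{i\leq n}\binom{t(n)}{i}\ .
\]
These count the multisets, respectively the sets, of size at most $n$
on $t(n)$ symbols.

\begin{theorem}\label{thm.fast}
  Every function $\mult_t$ is the profile of a structure with empty
  kernel. Conversely, if $R$ has finite kernel, there is a
  non-decreasing $t$ such that
  \[
    \mult_t\preceq\profile_R\preceq\mult_{t+1}\ .
  \]
  If moreover $\profile_R(n)\geq n^{c\log n}$ for some $c>0$ and all
  large $n$, then $\profile_R$ is equivalent to $\mult_t$.
\end{theorem}

The two bounds differ by a factor of at most $n+1$. When the kernel is
unrestricted, sets take the place of multisets.

\begin{theorem}\label{thm.general}
  A function is equivalent to the profile of an infinite relational
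  structure if and only if it is equivalent to $\sub_t$ for some
  non-decreasing $t$.
\end{theorem}

The constructions are simple and are gathered in
Section~\ref{sec.examples}. The main work lies in the converse
statements for finite kernel. In Section~\ref{sec.words} we code the
age by words, following Pouzet. Section~\ref{sec.slow} attaches to
each integer $n$ a graded algebra which records how many substructures
of each type of size at most $n$ a word contains. Slow growth forces
this algebra to be commutative, and its generators provide the
schedule. Section~\ref{sec.fast} uses Cameron's age algebra and an
inequality on sumsets to show that one large value of the profile
forces fast growth at all later scales.

\section{Some examples of relational structures with prescribed profile}
\label{sec.examples}

\begin{example}\label{ex.schedule}
  Given a schedule, let $E$ be a disjoint union of finite sets called
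  cells, with infinitely many cells of kind $i$ for each $i$, all of
  size $d_i$. For $i\geq2$, let $\rho_i$ consist of the $n_i$-tuples
  of distinct points whose first $d_i$ entries form a cell of kind
  $i$. The kernel is empty.

  On an $n$-element set $X$, the relation $\rho_i$ is empty if
  $n_i>n$. Otherwise it carries exactly the same information as the
  family of cells of kind $i$ contained in $X$. Hence the type of $X$
  is given by the numbers $x_2,\dots,x_{k(n)}$ of these cells, which
  are subject only to $\sum_{i\geq2}d_ix_i\leq n$. The profile is
  therefore $h$. Taking all $d_i$ equal to $1$ and $k(n)=t(n)+1$, we
  get $\mult_t$.
\end{example}

\begin{example}\label{ex.subsets}
  Let $E:=\N$. For $n\geq1$ and $1\leq i\leq t(n)$, let $\rho_{n,i}$
  consist of the $n$-tuples of distinct points with first entry $i$.
  Two $n$-element sets have the same type if and only if they have the
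  same intersection with $\{1,\dots,t(n)\}$. The profile is $\sub_t$.
  In particular, every non-decreasing $f$ with $1\leq f(n)\leq2^n$ is
  within a factor $2$ of a profile.
\end{example}

Pouzet and Thi\'ery asked whether the generating series of the profile
converges when the age is well-quasi-ordered by embeddability
\cite[Questions~1.3]{PT05}. For unrestricted signatures it need not:
a well-quasi-ordered age can have the growth of any $\mult_t$.

\begin{example}
  If $t$ is bounded, Dickson's lemma applies to
  Example~\ref{ex.schedule}. Suppose that $t$ is unbounded. Colour a
  set $E$ by $c:E\to\N$, with all colour classes infinite. Choose
  integers $0\leq\gamma_j\leq t(j)$ for $j\geq1$, each positive
  integer being chosen infinitely often. An \emph{$n$-key} is a tuple
  $(y_1,\dots,y_n)$ of distinct points such that $c(y_j)=\gamma_j$
  whenever $\gamma_j\neq0$. For $1\leq i\leq t(n)$, let $\rho_{n,i}$
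  consist of the tuples $(u,y)$ where $c(u)=i$ and $y$ is an $n$-key.
  The resulting structure $R$ has empty kernel.

  Let $c_m$ be obtained from $c$ by changing the colours larger than
  $t(m)$ into $0$. Between sets containing no key longer than $m$,
  every injection preserving $c_m$ is an embedding. Thus
  $\profile_R(m)\leq\mult_t(m)$. Adding $n$ arbitrary points to a fixed
  $n$-key shows that $\profile_R(2n)\geq\mult_t(n)$.

  Let $X_1,X_2,\dots$ be non-empty finite sets. If the lengths of
  their keys are bounded, Dickson's lemma embeds one of them into a
  later one. Otherwise, put $m:=|X_1|$. A long enough key contains $m$
  points of each of the colours $1,\dots,t(m)+1$, hence a copy of
  $X_1$. So the age is well-quasi-ordered. For $t(n)=n^2$, the
  generating series has radius of convergence zero.
\end{example}

\section{Words and the age algebra}\label{sec.words}

\subsection{Coding the age by words}

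The two lemmas below belong to Pouzet's theory of the kernel and of
multichainable structures \cite{Pou78,Pou06,Pou08}. We prove them in
the form that we need.

\begin{lemma}\label{lem.kernel}
  If $F$ is a finite set disjoint from $K(R)$, then every finite set
  has a copy disjoint from $F$.
\end{lemma}

\begin{proof}
  Suppose that $F$ meets all the copies of a finite set $A$. We may
  take $F$ minimal with this property; put $r:=|F|\geq1$. For
  $B\subseteq E$, let $\mathcal U(B)\subseteq E^r$ be the set of
  tuples which meet all the copies of $A$ contained in $B$. Regard $E$
  as a subset of a field. A tuple $x$ meets $A'$ if and only if
  $\prod_{i\leq r,\,a\in A'}(x_i-a)=0$. By Hilbert's basis theorem,
  $\mathcal U(B)=\mathcal U(E)$ for some finite $B\supseteq A$.

  Let $B'$ be a copy of $B$, and extend an isomorphism $B\to B'$ to a
  permutation $\sigma$ of $E$ of finite order. Then
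  $\sigma\,\mathcal U(E)=\mathcal U(B')\supseteq\mathcal U(E)$, and
  equality holds because $\sigma$ has finite order. Consequently
  $F\cap B'$ meets all the copies of $A$, and $F\subseteq B'$ by
  minimality. As $B'$ was arbitrary, $F\subseteq K(R)$, a
  contradiction.
\end{proof}

\begin{lemma}\label{lem.multichain}
  If $K(R)$ is empty, there is a structure $R^*$ on $E\times\N$ such
  that:
  \begin{enumerate}
  \item each projection $E\times\{j\}\to E$ is an isomorphism onto
    $R$;
  \item for each strictly increasing partial map $f$ of $\N$, the map
    $(u,j)\mapsto(u,f(j))$ is a local isomorphism;
  \item every finite substructure of $R^*$ embeds into $R$.
  \end{enumerate}
  In particular $\age(R^*)=\age(R)$.
\end{lemma}

\begin{proof}
  Fix a finite $U\subseteq E$ and an integer $l$. By
  Lemma~\ref{lem.kernel}, the structure induced on $U$ has embeddings
  $f_1,f_2,\dots$ into $R$ with disjoint images. Colour each
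  increasing $l$-tuple of indices by the structure on
  $U\times\{0,\dots,l-1\}$ pulled back by the corresponding
  embeddings. There are finitely many colours. The colour of an
  infinite monochromatic set, given by Ramsey's theorem, satisfies the
  three conditions on $U\times\{0,\dots,l-1\}$. Only finitely many
  structures on this set do so, and the conditions are preserved by
  restriction. Compactness gives $R^*$.
\end{proof}

Whenever the kernel is empty, we fix such an $R^*$. A \emph{letter} is
a non-empty finite subset of $E$; the empty set is identified with the
empty word. To a word $w=a_1\cdots a_l$ we associate the subset
\[
  X_w:=(a_1\times\{1\})\cup\dots\cup(a_l\times\{l\})
\]
of $R^*$. The sets $a_j\times\{j\}$ are its \emph{cells}, and the
\emph{size} of $w$ is $|w|:=|X_w|$. The \emph{word of} a subset
$Y\subseteq X_w$ is the sequence of its non-empty traces on the cells,
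projected to $E$. If this word is $v$, then $Y$ is a copy of $X_v$.

\subsection{The age algebra}

The component $A_n$ of degree $n$ of Cameron's age algebra $A$
\cite{Cam97} is the space of $\Q$-valued functions on $n$-element sets
which depend only on the type. Its dimension is $\profile_R(n)$. The
product is given by
\[
  (fg)(X):=\sum_{Y\subseteq X}f(Y)\,g(X\setminus Y)\ .
\]
The next statement is a variant of the argument by which Pouzet
\cite{Pou08} proved that $A$ is a domain when the kernel is empty.

\begin{proposition}\label{prop.polynomial}
  Suppose that $K(R)$ is empty, and let $M\in\N$. There is a morphism
  of graded algebras from $A$ to a polynomial ring with variables of
  positive degrees, which is injective on $A_n$ for all $n\leq M$. In
  particular, $A$ is a domain.
\end{proposition}

\begin{proof}
  Choose a finite $U\subseteq E$ containing all the types of size at
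  most $M$. Send $f\in A_n$ to $\sum_w f(X_w)\,w$, where $w$ runs over
  the words of size $n$ whose letters are contained in $U$. This is
  injective for $n\leq M$.

  Define the product of two words $v,v'$ by letting the coefficient of
  $w$ be the number of subsets of $X_w$ with word $v$ whose complement
  has word $v'$. Our map is then multiplicative. This product is the
  quasi-shuffle product for the bracket given by $[a,b]=a\cup b$ if
  $a\cap b=\emptyset$, and $[a,b]=0$ otherwise. The bracket is
  commutative, associative and compatible with the grading by size.
  For any such bracket on a finite graded alphabet, the quasi-shuffle
  algebra over $\Q$ is the polynomial ring on the Lyndon words
  \cite[Theorem~2.6]{Hof00}.
\end{proof}

\subsection{From a finite kernel to an empty kernel}

\begin{proposition}\label{prop.reduction}
  If $K:=K(R)$ is finite, then $\profile_R$ is equivalent to the
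  profile of a structure $R'$ with empty kernel.
\end{proposition}

\begin{proof}
  Let $R'$ be the structure on $E\setminus K$ obtained by substituting
  points of $K$, in all possible ways, for some of the arguments of
  the relations. Its local isomorphisms are the maps whose extension
  by the identity of $K$ is a local isomorphism of $R$. Its profile is
  finite, and $\profile_R(n)\leq2^{|K|}\profile_{R'}(n)$.

  Choose a finite set $D$ all of whose copies contain $K$. Their
  intersection is then $K$, so there is a finite set $B$ such that the
  copies of $D$ inside $B$ have intersection $K$. Inside any copy of
  $B$, the copies of $D$ have an intersection of size $|K|$, which
  must again be $K$. Hence \emph{an embedding into $R$ of a set
  containing a copy of $B$ maps $K$ onto $K$.}

  For finite sets $X\supseteq B$ and $F\subseteq E\setminus K$,
  consider the permutations of $K$ induced by the embeddings of $X$
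  into $E\setminus F$. They form a non-empty set by
  Lemma~\ref{lem.kernel}, and this set decreases when $X$ and $F$
  increase. The intersection $\Gamma$ of all these sets is therefore
  non-empty. Composing embeddings shows that $\Gamma$ is closed under
  products, so it contains the identity. This means that $R'$ has
  empty kernel.

  In the age algebra of $R'$, multiplication by the characteristic
  function of the type of $B\setminus K$ is injective. Thus at least
  $\profile_{R'}(n)$ types of $R'$ of size $n+|B\setminus K|$ contain
  a copy of $B\setminus K$. By the emphasized statement, adjoining $K$
  maps them to types of $R$ in an at most $|K|!$-to-one way. So
  $\profile_{R'}(n)\leq|K|!\,\profile_R(n+|B|)$.
\end{proof}

\section{Relational structures with slow growth}\label{sec.slow}

Until Theorem~\ref{thm.slow} is proved, $R$ has empty kernel and
$\profile:=\profile_R$.

\subsection{The counting algebras}

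Let $\mathcal F$ be the free associative $\Q$-algebra on the letters.
For a type $p$, let $c_p(X)$ be the number of subsets of $X$ of type
$p$. Setting $c_p(w):=c_p(X_w)$ defines a linear form on $\mathcal F$.
The elements
\[
  \hat a:=\sum_{b\subseteq a}(-1)^{|a\setminus b|}\,b\ ,
  \qquad\text{for which}\qquad
  a=1+\sum_{\emptyset\neq b\subseteq a}\hat b\ ,
\]
also generate $\mathcal F$ freely. We grade $\mathcal F$ by
$\deg\hat a:=|a|$. By M\"obius inversion,
\begin{equation}\label{eq.mobius}
  c_p(\hat a_1\cdots\hat a_l)=
  \begin{cases}
    1&\text{if $X_{a_1\cdots a_l}$ has type $p$,}\\
    0&\text{otherwise.}
  \end{cases}
\end{equation}
Thus $c_p$ vanishes in all degrees other than the size $|p|$ of $p$.

Let $I_n$ be the set of $z\in\mathcal F$ such that $c_p(vzv')=0$ for
all $v,v'\in\mathcal F$ and all types with $|p|\leq n$. This is a
graded ideal, and it contains all homogeneous elements of degree
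greater than $n$. The \emph{counting algebra} is
$\Lambda_n:=\mathcal F/I_n$. It is the syntactic algebra, in the sense
of Reutenauer \cite{Reu80}, of the forms $c_p$ with $|p|\leq n$. These
forms are defined on $\Lambda_n$, and \eqref{eq.mobius} shows that
\begin{equation}\label{eq.upper}
  \profile(n)\leq\text{the dimension of the component of degree $n$ of
  }\Lambda_n\ .
\end{equation}

Write $\Lambda_n^+$ for the ideal spanned by the components of
positive degree. Words belong to $1+\Lambda_n^+$, so they are
invertible. The graded space $Q_n:=\Lambda_n^+/(\Lambda_n^+)^2$ is
spanned by the $\hat a$, and any family of them which spans $Q_n$
generates $\Lambda_n$. For a point $u$ of a letter $a$, put
\[
  g_{a,u}:=(a\setminus\{u\})\,a^{-1}\in\Lambda_n\ .
\]

\begin{lemma}\label{lem.distinct}
  If $\hat a$ and $\hat b$ are linearly independent in $Q_n$, then
  $g_{a,u}\neq g_{b,u'}$ for all $u\in a$ and $u'\in b$.
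\end{lemma}

\begin{proof}
  The image of $1-g_{a,u}$ in $Q_n$ is $\sum_{u\in e\subseteq a}\hat
  e$. Its non-zero component of highest degree is $\hat a$.
\end{proof}

\subsection{Commutative counting algebras}

The key point is that the type of a word nearly determines its
exponents, as soon as these are moderately large. As in the study of
monomorphic components in \cite{PT05}, we read the exponents from a
canonical partition of the points.

\begin{lemma}\label{lem.tame}
  Suppose that $\Lambda_n$ is commutative and that
  $\hat a_1,\dots,\hat a_k$ form a basis of $Q_n$. Put $d_i:=|a_i|$.
  Then, for every $m$, the equation $\sum d_ix_i=m$ has at most
  $k!\,\profile(m+5kn)$ solutions in $\N^k$.
\end{lemma}

\begin{proof}
  Number the letters so that $d_1\leq\dots\leq d_k\leq n$, and put
  $\ell_i:=\lfloor3n/d_i\rfloor+2$. Let $X$ be the set associated with
  $a_1^{x_1}\cdots a_k^{x_k}$, where $x_i\geq\ell_i$ for all $i$. The
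  cells coming from $a_i$ are said to be of kind $i$. For $Z\subseteq
  X$, let $[Z]\in\Lambda_n$ be the image of the word of $Z$. If $u\in
  X$ lies in a cell of kind $i$ and projects to $\bar u\in a_i$, put
  $g_u:=g_{a_i,\bar u}$. Whenever $Z$ contains the cell of $u$, we
  have
  \[
    [Z\setminus\{u\}]=[Z]\,g_u\ .
  \]

  Write $u\sim u'$ if there is a set $F\subseteq X$, containing $u$
  and $u'$ and of size at most $2n$, such that
  \[
    c_p(Z\setminus\{u\})=c_p(Z\setminus\{u'\})
    \qquad\text{whenever }F\subseteq Z\subseteq X\text{ and }|p|\leq n\ .
  \]
  This relation depends only on the structure induced on $X$.

  \smallskip
  {\bf Claim.} {\it We have $u\sim u'$ if and only if $g_u=g_{u'}$.}

  \smallskip
  {\bf Proof of the Claim.} If $g_u=g_{u'}$, take for $F$ the union of
  the cells of $u$ and $u'$. Conversely, let $F$ witness $u\sim u'$,
  and let $Z_0$ be the union of $F$ and of these two cells. It is
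  enough to show that the elements $[Z]$ with $Z_0\subseteq Z\subseteq
  X$ span $\Lambda_n$. Indeed, all the $c_p$ with $|p|\leq n$ then
  vanish on the ideal generated by $g_u-g_{u'}$, which is therefore
  zero by the definition of $I_n$.

  The set $Z_0$ contains at most $\lfloor 2n/d_i\rfloor+2$ cells of
  kind $i$. Choose $\lfloor n/d_i\rfloor$ cells of kind $i$ which are
  not contained in $Z_0$. Completing the $l$-th of them multiplies the
  image of the word by $\eta_{i,l}:=a_ib^{-1}$, where $b\subsetneq
  a_i$ is given by the trace of $Z_0$ on that cell.

  Let $J_i$ be the ideal generated by $\hat a_1,\dots,\hat a_{i-1}$.
  It contains every homogeneous element of positive degree less than
  $d_i$. Hence $\eta_{i,l}-1\equiv\hat a_i\pmod{J_i}$. It follows
  that, for $e\in\N^k$ with $\sum d_ie_i\leq n$, the product
  \[
    \prod_{i\leq k}\ \prod_{l\leq e_i}(\eta_{i,l}-1)
  \]
  equals $\hat a_1^{e_1}\cdots\hat a_k^{e_k}$ plus a linear
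  combination of monomials with lexicographically larger exponents.
  The monomials of degree greater than $n$ vanish, so by triangularity
  these products span $\Lambda_n$. After multiplication by the unit
  $[Z_0]$, each of them is a linear combination of elements $[Z]$ with
  $Z\supseteq Z_0$. This proves the Claim.

  \smallskip
  By the Claim and Lemma~\ref{lem.distinct}, $\sim$ is an equivalence
  relation, and each class meets cells of only one kind. The multiset
  of the sizes of the classes is the union of the dilated multisets
  $x_1M_1,\dots,x_kM_k$. Here $M_i$ lists the sizes of the non-empty
  fibres of the map $\bar u\mapsto g_{a_i,\bar u}$ on $a_i$, and does
  not depend on $x$.

  This union determines $x$ up to $k!$ possibilities. Indeed, its
  largest element is $x_i\max M_i$ for one of the $k$ indices $i$.
  Once $i$ is chosen we know $x_i$, we remove $x_iM_i$, and we repeat.
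  So at most $k!$ vectors $x\geq\ell$ give the same type. We conclude
  by noting that $\sum d_i\ell_i\leq5kn$.
\end{proof}

\subsection{Slow growth forces commutativity}

\begin{lemma}\label{lem.wild}
  Let $n\geq3$ and $1\leq\beta\leq n$. If $\Lambda_n$ is not
  commutative, or if $\dim Q_n\geq\beta$, then
  $\profile(n^{20})\geq n^{3\beta-21}$.
\end{lemma}

\begin{proof}
  Consider a word in which $\beta$ occurrences of letters,
  $a_1,\dots,a_\beta$, are marked. Call it \emph{separated} if:
  \begin{itemize}
  \item for each $i$, the subsets of $a_i$ commute with one another in
    $\Lambda_n$;
  \item for $i\neq j$, deleting a point from the $i$-th marked letter
    and deleting a point from the $j$-th never give the same element
    of $\Lambda_n$.
  \end{itemize}

  \smallskip
  {\bf Claim 1.} {\it There is a separated word $w_0$ of size at most
  $n^2$.}

  \smallskip
  {\bf Proof of Claim 1.} If $\Lambda_n$ is commutative, take
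  $w_0:=a_1\cdots a_\beta$ with the $\hat a_i$ independent in $Q_n$,
  and apply Lemma~\ref{lem.distinct}.

  Otherwise, choose non-commuting letters $a,b$ with
  $\delta:=|a|+|b|$ minimal and $|a|\leq|b|$. By minimality, the
  subsets of $a$ commute with one another, its proper subsets commute
  with $b$, and
  \[
    z:=ab-ba=\hat a\hat b-\hat b\hat a\ .
  \]
  So $z$ is non-zero and homogeneous of degree $\delta\leq n$. Take
  $w_0:=(ba)^\beta$, with the letters $a$ marked. We compute modulo
  degrees greater than $\delta$, so that multiplying $z$ by a word
  leaves it unchanged. Delete $u$ from the $j$-th letter $a$, and move
  all the letters $b$ to the right. The result is
  \[
    (a\setminus\{u\})\,a^{\beta-1}b^\beta
    -\Big(\tbinom{\beta+1}{2}-j\Big)z\ .
  \]
  If $(j,u)$ and $(j',u')$ give the same result, then
  $(a\setminus\{u\})-(a\setminus\{u'\})\equiv(j'-j)z$. The left-hand
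  side has no component of degree $\delta$, hence $j=j'$. This proves
  Claim~1.

  \smallskip
  {\bf Claim 2.} {\it There are words $V,V'$ of total size at most
  $n^6$ such that, in $Vw_0V'$, deletions of a point from two different
  marked letters always give different vectors $(c_p)_{|p|\leq n}$.}

  \smallskip
  {\bf Proof of Claim 2.} The pairs of deletions in $w_0$ give
  non-zero differences $D_1,\dots,D_S\in\Lambda_n$, with $S\leq n^4$.
  For each $s$ there are a type $p_s$ of size at most $n$ and words
  $v_s,v_s'$ such that $c_{p_s}(v_sD_sv_s')\neq0$ and
  $|v_s|+|v'_s|\leq n$. To get this bound, first choose the two
  factors among the monomials in the $\hat a$, then expand them.

  For $y\in\N^S$, put $V(y):=v_1^{y_1}\cdots v_S^{y_S}$, and define
  $V'(y)$ likewise. Since $v^r=\sum_j\binom rj(v-1)^j$ and
  $(\Lambda_n^+)^{n+1}=0$, the function
  $y\mapsto c_{p_s}(V(y)D_sV'(y))$ is a polynomial of degree at most
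  $n$. It is non-zero at the $s$-th unit vector. The product of these
  $S$ polynomials is non-zero of degree at most $n^5$, so it is
  non-zero at some $y\in\N^S$ with $\sum y_s\leq n^5$. This proves
  Claim~2.

  \smallskip
  Put $T:=n^{17}$. For $x\in\{1,\dots,T\}^\beta$, replace the $i$-th
  marked letter of $Vw_0V'$ by the block $a_i^{x_i}$, for each $i$.
  Let $X(x)$ be the associated set. It has at most $2n^6$ points
  outside the blocks, and at most $n^{20}$ points in all. Partition
  the points $u$ of $X(x)$ according to the vector
  $(c_p(X(x)\setminus\{u\}))_{|p|\leq n}$. Isomorphisms preserve this
  partition.

  If $u$ is in the $i$-th block and projects to $\bar u\in a_i$, this
  vector does not depend on the cell of $u$, because the subsets of
  $a_i$ commute. It is a polynomial $P_{i,\bar u}(x)$ of degree at most
  $n$. There are at most $n^2$ such polynomials. By Claim~2, those with
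  different indices $i$ are different. By the Schwartz--Zippel lemma,
  for at least half of the vectors $x$, distinct polynomials in this
  family take distinct values at $x$.

  Consider such an $x$. There are at most $3n^6$ classes. For each
  $i$, one of them has size $\mu_ix_i+r$, where $\mu_i\geq1$ does not
  depend on $x$ and $0\leq r\leq2n^6$. The type of $X(x)$ thus leaves
  at most $3n^6(2n^6+1)\leq n^{14}$ possibilities for each $x_i$. We
  obtain at least $n^{3\beta}/2$ types, of sizes between $1$ and
  $n^{20}$. Hence $n^{20}\profile(n^{20})\geq n^{3\beta}/2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm.slow}]
  The first assertion is Example~\ref{ex.schedule}. For the converse,
  we have $\profile(n^{20})\leq e^n$ for large $n$.
  Lemma~\ref{lem.wild} with $\beta=n$ shows that, for large $n$, the
  algebra $\Lambda_n$ is commutative and $k(n):=\dim Q_n$ is less than
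  $n$. The same lemma with $\beta=k(n)$ gives the stated bound on
  $k(n)$. Since $\Lambda_n$ is a quotient of $\Lambda_{n+1}$, all the
  $\Lambda_n$ are commutative and all the $k(n)$ are finite.

  A family which is independent in $Q_n$ is independent in $Q_{n+1}$.
  So we can choose letters $a_1,a_2,\dots$ such that
  $\hat a_1,\dots,\hat a_{k(n)}$ is a basis of $Q_n$ for every $n$. Put
  $d_i:=|a_i|$, and let $n_i$ be the least $n$ with $k(n)\geq i$. Then
  $d_i\leq n_i$, and $n_1=1$ by \eqref{eq.upper}. We have a schedule.
  The two inequalities follow from \eqref{eq.upper} and
  Lemma~\ref{lem.tame}.
\end{proof}

\subsection{The threshold $3/2$}

For any schedule, comparing the number of lattice points of a simplex
with its volume gives, with $k=k(n)$,
\begin{equation}\label{eq.volume}
  \frac{n^{k-1}}{(k-1)!\,d_2\cdots d_k}\leq h(n)\leq
  \frac{(n+d_2+\dots+d_k)^{k-1}}{(k-1)!\,d_2\cdots d_k}\ .
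\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm.gap}]
  Write $x:=\log n$. A positive non-decreasing function $f$ is
  equivalent to $\exp(x^\alpha)$ if and only if
  \begin{equation}\label{eq.alpha}
    \log f(n)=x^\alpha+O(x^{\alpha-1})\ .
  \end{equation}

  Suppose that $1<\alpha<3/2$ and that $\profile:=\profile_R$ satisfies
  \eqref{eq.alpha}, with $K(R)$ finite. By
  Proposition~\ref{prop.reduction} we may assume that $K(R)$ is empty.
  Theorem~\ref{thm.slow} gives a schedule with
  $k=k(n)=O(x^{\alpha-1})$ and
  $\profile(n)\leq h(n)\leq k!\,\profile(6kn)$. Therefore
  $\log h(n)=x^\alpha+O(x^{\alpha-1}\log x)$. For real $x$, put
  \[
    G(x):=\sum_{i\geq2,\ \log n_i\leq x}(x-\log d_i)\ .
  \]
  By \eqref{eq.volume} and the bounds $d_i\leq n_i$, we have
  $\log h(n)=G(\log n)+O(k\log k)$. Hence
  \[
    G(x)=x^\alpha+O(x^{\alpha-1}\log x)\ .
  \]
  This holds when $x$ is the logarithm of a large integer, and then
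  for all large $x$ since $G$ is non-decreasing.

  The function $G$ is affine between consecutive points $\log n_i$,
  and the interval $[L,2L]$ contains $O(L^{\alpha-1})$ of these
  points. So $G$ is affine on some
  $[y-r,y+r]\subseteq[L,2L]$ with $r\geq cL^{2-\alpha}$, where $c>0$
  does not depend on $L$. Thus
  \[
    (y+r)^\alpha-2y^\alpha+(y-r)^\alpha=O(L^{\alpha-1}\log L)\ .
  \]
  The left-hand side is at least
  $\alpha(\alpha-1)(2L)^{\alpha-2}r^2$, hence at least a positive
  constant times $L^{2-\alpha}$. As $2-\alpha>\alpha-1$, this is
  impossible for large $L$.

  Now let $\alpha\geq3/2$. For $j\geq1$, define $y_j>0$ by
  $\alpha y_j^{\alpha-1}=j-\frac12$, and put
  \[
    n_{j+1}:=\lceil e^{y_j}\rceil\ ,\qquad
    d_{j+1}:=\lceil n_{j+1}/j\rceil\ .
  \]
  With $d_1=n_1=1$, this is a schedule, and
  $r:=k(n)-1=\lfloor\alpha x^{\alpha-1}+\frac12\rfloor$. The sequence
  $e^{y_j}/j$ is eventually increasing and unbounded. Hence
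  $\log(jd_{j+1})=y_j+O(1)$ and $\sum_{j\leq r}d_{j+1}=O(n)$. By
  \eqref{eq.volume},
  \[
    \log h(n)=\sum_{j\leq r}(x-y_j)+O(r)
    =x^\alpha+\int_0^x\psi(\alpha s^{\alpha-1})\,ds+O(x^{\alpha-1})\ ,
  \]
  where $\psi(v):=\lfloor v+\frac12\rfloor-v$. The function $\psi$ is
  bounded and has a bounded primitive. If $\alpha\geq2$, the integral
  is $O(x)$. If $\alpha<2$, substitute $v=\alpha s^{\alpha-1}$. The
  derivative $ds/dv$ is proportional to $s^{2-\alpha}$, hence
  increasing, and the second mean value theorem bounds the integral by
  $O(x^{2-\alpha})$. In both cases it is $O(x^{\alpha-1})$. So $h$
  satisfies \eqref{eq.alpha}, and Example~\ref{ex.schedule} provides
  the structure.
\end{proof}

\begin{remark}
  The same argument excludes $n^{\log\log n}=\exp(x\log x)$. In that
  case $k=O(\log x)$ and $G(x)=x\log x+O(\log x\log\log x)$. The
  function $G$ is affine on a subinterval of $[L,2L]$ whose length has
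  order at least $L/\log L$. The second difference of $x\log x$ there
  has order at least $L/(\log L)^2$.
\end{remark}

\section{Relational structures with fast growth}\label{sec.fast}

We start with an inequality valid for every profile $\profile$. Let
$M=jn$ with $j,n\geq1$. Any $j$ types of size $n$ occur together in
some type of size $M$, and the latter contains at most
$\binom Mn\leq(eM/n)^n$ types of size $n$. Counting $j$-tuples of
types, we get
\begin{equation}\label{eq.counting}
  \profile(M)\geq\left(\frac{n\,\profile(n)^{1/n}}{eM}\right)^{M}\ .
\end{equation}
This says nothing when $M$ is large. For an empty kernel, the age
algebra gives a bound which holds at every scale.

\subsection{An inequality on sumsets}

We write $qS$ for the sum of $q$ copies of a set $S$. The proof below
starts with the compressions used in \cite{BL96,GT06}.

\begin{lemma}\label{lem.sumset}
  Let $n,t\geq1$ and $q:=\lceil t/n\rceil$. Let $B$ and $S$ be finite
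  non-empty subsets of $\N^d$, for some $d$. Suppose that
  $|S|\geq\binom{n+t}{n}$ and that each vector of $S$ has coordinate
  sum at most $n$. Then
  \[
    |B+B+2qS|\geq2^t\,|B|\ .
  \]
\end{lemma}

\begin{proof}
  To compress a set along an axis, replace its intersection with each
  line parallel to this axis by the initial segment of the same size.
  Two non-empty sets of integers of sizes $y$ and $y'$ have at least
  $y+y'-1$ sums. So a sum of compressed sets is contained in the
  compression of the sum. Compressing both $B$ and $S$ therefore
  preserves the hypotheses and $|B|$, and does not increase the
  left-hand side. After finitely many steps, $B$ and $S$ are down-sets
  for the coordinatewise order. Then $D:=B+qS$ is a down-set too.

  For $z\in D$, let $s(z)$ be the number of its non-zero coordinates,
  and let $r(z)$ be the number of vectors of $S$ below $z$. Counting
  the tuples of $B\times S^q$ according to their sum gives
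  \[
    |B|\leq\sum_{z\in D}\big(r(z)/|S|\big)^q\ .
  \]
  Each term is at most $2^{s(z)-t}$. This is clear if $s(z)\geq t$.
  If $s=s(z)<t$, then
  \[
    \frac{r(z)}{|S|}\leq\binom{n+s}{n}\Big/\binom{n+t}{n}
    \leq(1+n/t)^{s-t}\ ,
  \]
  and $(1+n/t)^q\geq2$. Thus $2^t|B|\leq\sum_{z\in D}2^{s(z)}$.

  The last sum counts the vectors $y\in\N^d$ such that
  $\lceil y/2\rceil\in D$, rounding being coordinatewise. All of them
  lie in $D+D$, since $y=\lceil y/2\rceil+\lfloor y/2\rfloor$.
\end{proof}

\subsection{Persistence of growth}

The next result passes from an algebra to its leading monomials, as is
customary for lower bounds on Hilbert functions of subalgebras of
polynomial rings; see \cite{BC18}. What matters here is that the bound
does not depend on the number of variables.

\begin{theorem}\label{thm.persistence}
  Let $R$ have empty kernel and profile $\profile$. Suppose that
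  $\profile(n)\geq\binom{n+t}{n}$ for some $n,t\geq1$. Then:
  \begin{enumerate}
  \item $\profile(2(m+n+t))\geq2^t\,\profile(m)$ for all $m\geq0$;
  \item $\profile(4800\,m)\geq\binom{m+t}{m}$ for all $m\geq n$.
  \end{enumerate}
\end{theorem}

\begin{proof}
  (1) Apply Proposition~\ref{prop.polynomial} with $M:=\max(m,n)$, and
  fix a monomial order. Let $B$ and $S$ be the sets of exponents of the
  leading monomials in the images of $A_m$ and $A_n$. Then
  $|B|=\profile(m)$ and $|S|=\profile(n)$, and Lemma~\ref{lem.sumset}
  applies. Every vector of $B+B+2qS$ is the leading exponent of an
  element of the image of $A_{2m+2qn}$. Hence
  $\profile(2m+2qn)\geq2^t\profile(m)$. Finally, $qn\leq n+t$.

  (2) Iterating (1) from $m=n$, we get
  \begin{equation}\label{eq.iterate}
    \profile\big(3\cdot2^i(n+t)\big)\geq2^{it}\,\profile(n)
    \qquad(i\geq0)\ .
  \end{equation}
  Let $m\geq n$ and $N:=\binom{m+t}{m}$. We distinguish four cases.

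  If $t\leq n$, choose $i$ with $m/n\leq2^i<2m/n$. Then
  $N\leq(m/n)^t\binom{n+t}{n}\leq\profile(12m)$ by \eqref{eq.iterate}.

  If $n<t\leq m$, choose $i$ with $6m/t\leq2^i<12m/t$. Then
  $N\leq(6m/t)^t\leq\profile(72m)$.

  If $m<t\leq200m$, take $i=2$. Then
  $N\leq4^t\leq\profile(24t)\leq\profile(4800m)$.

  If $t>200m$, choose a multiple $M$ of $n$ with $2m\leq M<3m$. Since
  $\profile(n)\geq(t/n)^n$, inequality \eqref{eq.counting} gives
  \[
    \profile(3m)\geq\Big(\frac{t}{3em}\Big)^{2m}
    \geq\Big(\frac{e(m+t)}{m}\Big)^m\geq N\ .
  \]
  Here we used that $y^2\geq9e^3(1+y)$ for $y\geq200$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm.fast}]
  The first assertion is in Example~\ref{ex.schedule}. For the others
  we may assume, by Proposition~\ref{prop.reduction}, that the kernel
  is empty. Let $t(n)$ be the largest $t\geq0$ such that
  $\profile_R(i)\geq\binom{i+t}{i}$ for some $i$ with $1\leq i\leq n$.
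  This function is non-decreasing. Its definition and
  Theorem~\ref{thm.persistence} give
  \[
    \profile_R(n)<\mult_{t+1}(n)\qquad\text{and}\qquad
    \mult_t(n)\leq\profile_R(4800\,n)\ .
  \]

  Suppose that $\profile_R(n)\geq n^{c\log n}$ for large $n$. As
  $\mult_{t+1}(n)\leq(n+1)^{t(n)+1}$, there is $c'>0$ such that
  $t(n)\geq c'\log n$ for large $n$. The ratio
  $\mult_{t+1}(n)/\mult_t(n)$ is at most $n+1$, and it is at most $2$
  if $t(n)\geq n$. If $t(n)<n$, then for a suitable constant $C$ and
  large $n$,
  \[
    \frac{\mult_t(Cn)}{\mult_t(n)}\geq
    \prod_{j=1}^{t(n)}\frac{Cn+j}{n+j}\geq(C/2)^{t(n)}\geq n+1\ .
  \]
  Hence $\mult_{t+1}\preceq\mult_t$.
\end{proof}

\subsection{Arbitrary kernels}

\begin{proof}[Proof of Theorem~\ref{thm.general}]
  Each $\sub_t$ is a profile by Example~\ref{ex.subsets}. Conversely,
  let $\profile$ be a profile, and write
  $\sub(m,s):=\sum_{i\leq m}\binom si$. Let $t(n)$ be the largest
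  integer $s\geq0$ such that
  \begin{equation}\label{eq.admissible}
    \sub(m,s)\leq\profile(2m)\qquad\text{for all }m\geq n\ .
  \end{equation}
  Then $t$ is non-decreasing and $\sub_t\preceq\profile$. It is enough
  to find, for each $n\geq1$, an integer $s$ which satisfies
  \eqref{eq.admissible} and $\profile(n)\leq2\sub(12n,s)$. Put
  $y:=\profile(n)^{1/n}$.

  If $y<2^{12}$, take $s:=\lfloor\log_2\profile(n)\rfloor$. Then
  $\sub(m,s)\leq2^s\leq\profile(n)$ for all $m$, while
  $\sub(12n,s)=2^s>\profile(n)/2$.

  If $y\geq2^{12}$, take $s:=\lfloor ny/16\rfloor$. For
  $n\leq m\leq s$, apply \eqref{eq.counting} to a multiple $M$ of $n$
  with $m\leq M<2m$. This gives
  \[
    \profile(2m)\geq\Big(\frac{8s}{em}\Big)^m
    \geq\Big(\frac{es}{m}\Big)^m\geq\sub(m,s)\ .
  \]
  For $m>s$ we have $\sub(m,s)=\sub(s,s)$, so \eqref{eq.admissible}
  holds. Finally,
  \[
    \sub(12n,s)\geq\binom{s}{2n}\geq(y/64)^{2n}\geq y^n=\profile(n)\ .
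    \qedhere
  \]
\end{proof}

\subsection{Problems}

Below $n^{\log n}$, our description for finite kernel is not an
equivalence, because of the factor $k(n)!$ and the shift in
Theorem~\ref{thm.slow}. This factor allows for symmetries which
exchange kinds of cells, as in the invariant ring of a permutation
group.

\begin{problem}
  Determine the slow profiles with finite kernel up to equivalence.
  Is it enough to replace the polynomial rings of a schedule by their
  invariant rings under suitable permutation groups?
\end{problem}

Our restrictions hold in every signature, but our superpolynomial
examples use relations of unbounded arity. Macpherson's theorem shows
that graphs obey further restrictions.

\begin{problem}
  For which functions $t$ is $\mult_t$ equivalent to the profile of a
  structure with finitely many relations?
\end{problem}

\end{document}
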